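% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\pagewidth{6.5 true in}
\pageheight{9.0 true in}
\nologo
\tolerance=10000
\define\m{\bold m}
\define\z{\frak z}
\define\q{\frak q}
\define\A{\frak a}
\define\B{\frak b}
\define\la{\longrightarrow}
\define\inc{\subseteq}
\define\ord{\operatorname{ord}}

\topmatter
\title
The Brian\c con-Skoda exponent of prime ideals
\endtitle
\abstract
Let $R$ be a regular local ring of dimension $d$ with infinite residue field, and let $2\le g\le d-1$. We prove that the least $e$ such that $\overline{P^e}\inc J$ for all primes $P$ of height $g$ and all minimal reductions $J$ of $P$ is exactly $d-1$. This answers questions of Huneke and of Aberbach and Hosry.
\endabstract
\endtopmatter

\document

\head 1. Introduction \endhead

A recurring problem in the theory of integral closure is to decide which powers of an ideal lie in all of its reductions. In a regular local ring $R$ of dimension $d$, the Brian\c con-Skoda theorem \cite{BS, LS} says that the $d$th power does, and in general no smaller power will do. The usual examples of sharpness are very far from reduced, and one may hope that prime ideals behave much better.

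Huneke \cite{Hu} made this hope precise. He asked whether $\overline{P^g}\inc J$ for every prime $P$ of height $g$ and every minimal reduction $J$ of $P$, and deduced this from his cancellation theorem when $\dim R/P=1$. For nonmaximal primes he also obtained the exponent $d-1$ when $R/P$ is Cohen-Macaulay, or when $P$ is a complete intersection on the punctured spectrum. His method was developed in positive characteristic by Aberbach and Huneke \cite{AH, 4.1} and then by Aberbach and Hosry \cite{AHo, 4.2}. For a prime of analytic spread $\ell>g$ with depth $R/P\ge d-\ell+1$, the latter theorem gives $\overline{P^{\ell-1}}\inc J$. Aberbach and Hosry asked whether their exponent $\ell-1$ can be lowered to $\ell-2$ when $\ell-g\ge2$ \cite{AHo, 4.4}. In this paper we find the best possible exponent for primes of each height, and both questions turn out to have negative answers.

Our terminology is the usual one.

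\definition{Definition 1.1} The {\it integral closure\/} $\overline I$ of an ideal $I$ consists of the roots in $R$ of polynomials $X^n+a_1X^{n-1}+\dots+a_n$ with $a_j\in I^j$. An ideal $J\inc I$ is a {\it reduction\/} of $I$ if $I\inc\overline J$, and a {\it minimal reduction\/} if it is minimal with this property. Over a local ring $(R,\m)$, the {\it fiber cone\/} of $I$ is $\bigoplus I^n/\m I^n$, and its dimension is the {\it analytic spread\/} of $I$.
\enddefinition

The analytic spread is at most $\dim R$, and every reduction contains a minimal one. Elements of $I$ generate a reduction exactly when they have no common zero on the Proj of the fiber cone. We use the Brian\c con-Skoda theorem in the form proved in \cite{LS}: if $J$ is generated by $\ell$ elements of a regular local ring, then $\overline{J^{\ell+w}}\inc J^{w+1}$ for all $w\ge0$.

The main result is Theorem 2.11. It says that {\it every\/} regular local ring of dimension $d\ge4$ with infinite residue field contains, for {\it every\/} $g$ with $2\le g\le d-1$, a prime $P$ of height $g$ with a minimal reduction $J$ such that
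$$P^{d-2+w}\nsubseteq J^{w+1}\qquad\text{for all }w\ge0.$$
Thus no exponent depending only on the height exists, even in height two. Theorem 2.3 gives the matching containment $\overline{P^{d-1+w}}\inc J^{w+1}$ in all regular local rings. For $w=0$ in positive characteristic, that containment is due to Aberbach and Hosry.

\head 2. Main Result \endhead

We first establish the upper bound. The plan of approximating an ideal by a parameter ideal and then applying Gorenstein duality comes from \cite{Hu} and \cite{AH}.

\proclaim{Lemma 2.1} Let $R$ be a Gorenstein local ring of dimension $d\ge1$, let $\q=(f_1,\dots,f_d)$ be a parameter ideal, and let $s\in R$ and $w\ge0$. If $u(\q:s)\inc\q^{w+1}$, then $u\in\q^{w+1}+Rs$.
\endproclaim

\demo{Proof} Put $\frak c=(f_1^{w+1},\dots,f_d^{w+1})$. By duality in $R/\frak c$, it is enough to show that $ur\in\frak c$ for every $r\in\frak c:(\q^{w+1}+Rs)$. Colons of monomial ideals in a regular sequence are computed as for variables, so $\frak c:\q^{w+1}=\frak c+\q^{(d-1)w}$. Write $r\equiv\sum r_af^a$ modulo $\frak c$, where $|a|=(d-1)w$ and all $a_i\le w$.

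For each $a$, the ideal $(f_1^{a_1+1},\dots,f_d^{a_d+1})$ contains $\frak c$ and all the other monomials in the sum. It therefore contains $sr_af^a$, which forces $sr_a\in\q$. Hence $ur_a\in\q^{w+1}$, and $ur\in\frak c+\q^{dw+1}=\frak c$. \qed\enddemo

Let $R$ be a regular local ring. For a prime divisor $v$ of $R$, with valuation ring $R_v$ and value group $\Bbb Z$, let $\kappa_R(v)$ be the value of the zeroth Fitting ideal of $\Omega_{R_v/R}$. Lipman's {\it adjoint\/} $\widetilde I$ is the set of $r\in R$ with $v(r)+\kappa_R(v)\ge v(I)$ for all such $v$. He proved \cite{L, 1.4.1} that a parameter ideal $\q$ of a $d$-dimensional regular local ring satisfies
$$\widetilde{\q^{d+w}}\inc\q^{w+1}\qquad(w\ge0).\tag1$$
We also need a familiar inequality of Izumi type.

\proclaim{Lemma 2.2} If $v$ is a prime divisor centered on the maximal ideal of a regular local ring $R$, and $0\ne f\in R$, then $v(f)\le\ord_R(f)(\kappa_R(v)+1)$.
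\endproclaim

\demo{Proof} The sequence of quadratic transforms of $R$ along $v$ reaches $R_v$ \cite{A, Proposition 3}, and we induct on its length. The case $R=R_v$ is clear. Otherwise $\dim R\ge2$. Let $R_1$ be the first transform, with $\m R_1=xR_1$, and let $e=\ord_R(f)$. Then $f=x^ef_1$ with $\ord_{R_1}(f_1)\le e$, while $\kappa_R(v)=\kappa_{R_1}(v)+(\dim R-1)v(x)$ (see the proof of \cite{L, 1.4.4}). So $v(f)\le e(v(x)+\kappa_{R_1}(v)+1)\le e(\kappa_R(v)+1)$. \qed\enddemo

\proclaim{Theorem 2.3} Let $(R,\m)$ be a regular local ring of dimension $d\ge2$, and let $I$ be a proper ideal with $\operatorname{depth}R/I>0$. Then $\overline{I^{d-1+w}}\inc J^{w+1}$ for every reduction $J$ of $I$ and every $w\ge0$.
\endproclaim

\demo{Proof} We may assume that $I\ne0$ and, after passing to $R[X]_{\m R[X]}$, that the residue field is infinite. Fix $b\ge1$ and an element $s\in\m^b$ which is regular on $R/I$. By the Artin-Rees lemma there is $c\ge1$ with $(I+\m^N):s\inc I+\m^{N-c}$ for all $N\ge c$. Pick $0\ne f\in I$, take $N\ge\max\{b,c(1+\ord_R f)\}$, and let $\q$ be a minimal reduction of $J+\m^N$. This is a parameter ideal and a reduction of $I+\m^N$, so $\q:s\inc I+\m^{N-c}$.

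We claim that $I+\m^{N-c}\inc\widetilde\q$. As $I\inc\overline\q$, we need only check that
$$(N-c)v(\m)+\kappa_R(v)\ge\min\{v(I),Nv(\m)\}$$
for prime divisors $v$ centered on $\m$. This is clear if $\kappa_R(v)\ge cv(\m)$. If not, Lemma 2.2 gives $v(I)\le c\ord_R(f)v(\m)\le(N-c)v(\m)$.

If $u\in\overline{I^{d-1+w}}$, the claim and (1) give $u(\q:s)\inc\widetilde{\q^{d+w}}\inc\q^{w+1}$. By Lemma 2.1, $u\in\q^{w+1}+Rs\inc J^{w+1}+\m^b$. Since $b$ is arbitrary, $u\in J^{w+1}$. \qed\enddemo

Theorems 2.10 and 2.12 of \cite{Hu} are special cases. Before turning to sharpness, we point out that classical facts already rule out the exponent $g$ itself. The use of a direct summand here is the same as in \cite{BSc}.

\example{Example 2.4} Let $P$ be the height three prime generated by the maximal minors of a generic $4\times6$ matrix in characteristic $0$. The minors generate a Cohen-Macaulay subalgebra with $h$-vector $(1,6,6,1)$, which is a direct summand of the polynomial ring. A linear system of parameters of this subalgebra therefore generates a reduction $J$ of $P$ with $P^3\nsubseteq J$. Here, however, $d=24$, which is far from the bound of Theorem 2.3.
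\endexample

To reach that bound we construct a height two prime $P$ whose image in a regular hypersurface $T$ agrees to high order with a monomial ideal of finite colength. We then find a reduction of $P$ whose image lies, up to a controlled error, in a parameter ideal of $T$. The socle of that parameter ideal detects the noncontainment. Primes of larger height are obtained by approximating $P$.

From now on $d\ge4$ and $n=d-3$. Let $Z=Z_0,\dots,Z_n$ be variables, write $A[Z]_j$ for the forms of degree $j$ over a ring $A$, and put $r_j=\binom{j+n}n$, with $r_j=0$ for $j<0$. For $j\ge d$ set
$$\theta_j=1-\frac{r_{j-d}}{r_j}=1-\prod_{i=1}^n\Bigl(1-\frac d{j+i}\Bigr).$$
These numbers are less than $1$ and decrease strictly to $0$. The construction rests on the following interpolation statement.

\proclaim{Lemma 2.5} Let $k$ be an infinite field and $N>d$. For every sufficiently divisible $M$, the numbers $e_j=M\theta_j$ for $d\le j<N$ are integers, and there is a polynomial $G=Z_0^d+tG_1\in k[t][Z]_d$ with the following properties.
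\roster
\item"(i)" The coefficient of $t^0Z_n^d$ in $G_1$ is nonzero.
\item"(ii)" For $d\le j<N$, each element of $(k[t]/(t^M))[Z]_j$ is uniquely of the form $F+GH$, with $F\in k[t][Z]_j$, $\deg_tF<e_j$, and $H\in(k[t]/(t^M))[Z]_{j-d}$.
\endroster
\endproclaim

\demo{Proof} Since $e_jr_j+Mr_{j-d}=Mr_j$, property (ii) for a given $j$ is the nonvanishing of a polynomial in the coefficients of $G_1$. As $k$ is infinite, it suffices to satisfy (ii) for one $j$ at a time, ignoring (i).

Fix $j$. Put $b_i=M(1-r_{j-d}/r_i)$ for $j-d\le i\le j$, and $c_i=(M-b_i)/i$ for $j-d<i\le j$. These are integers when $M$ is sufficiently divisible, and
$$b_{j-d}=0,\qquad b_j=e_j,\qquad M-b_{i-1}=(i+n)c_i,\qquad b_i-b_{i-1}=nc_i.$$
Let $E_i$ be the quotient of $(k[t]/(t^M))[Z]_i$ by the subspace of elements of degree less than $b_i$ in $t$. All the $E_i$ have dimension $Mr_{j-d}$. Multiplication by $L_i=\sum_{l=0}^nt^{lc_i}Z_l$ induces a map $E_{i-1}\la E_i$. If these maps are injective, then $G=L_{j-d+1}\cdots L_j$ has the required property.

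Write $c=c_i$, and suppose that the class of $t^{b_{i-1}}H$ is in the kernel. Then $L_iH\equiv F$ modulo $t^{(i+n)c}$ for some $F\in k[t][Z]_i$ with $\deg_tF<nc$. Substitute $Z_l=W_{l-1}-t^cW_l$, where $W_0,\dots,W_{n-1}$ are variables and $W_{-1}=W_n=0$. This parametrizes the hyperplane $L_i=0$ over $k(t)$. The image of $F$ is divisible by $t^{(i+n)c}$ and has degree less than $(i+n)c$ in $t$, so it is zero. Thus $L_i$, which is monic in $Z_0$, divides $F$ in $k[t][Z]$. Since $\deg_tL_i=nc$, we get $F=0$. Hence $t^{(i+n)c}$ divides $H$, and the class is zero. \qed\enddemo

\definition{Construction 2.6} Let $(R,\m,k)$ be a regular local ring of dimension $d$ with $k$ infinite. Fix a regular system of parameters $x,y,z_0,\dots,z_n$ and put $\z=(z_0,\dots,z_n)$.

Choose a rational number $\epsilon$ with $0<2\epsilon<1-\theta_d$ such that every $j\ge d$ satisfies at least one of
$$\text{(a)}\ \ \theta_j-\theta_{j+1}\ge2\epsilon,\qquad\quad
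\text{(b)}\ \ j\ge2d-1\ \text{ and }\ \theta_d+\theta_{j+1-d}\le1-2\epsilon.$$
This is possible because (b) holds for all large $j$, and shrinking $\epsilon$ secures (a) for the finitely many others. Next choose $s\ge d$ with $(d-1)\theta_s\le\epsilon$, and then $N\ge(d-1)s$ such that (b) holds for $j=N$. Finally take $M$, $e_j$ and $G$ as in Lemma 2.5, with $\alpha=\epsilon M$ an integer.

Lift $G_1$, and hence $G=Z_0^d+tG_1$, to $R[t][Z]_d$. Put $\pi=t^M-y$ and define
$$R'=R[t]/(\pi,\,x-ty),\qquad D=R'/(G(t,z)),\qquad P=\ker(R\la D).$$
\enddefinition

We write down some elements of $P$. One is $h=x^M-y^{M+1}=y^M\pi(x/y)$. For the others, let $d\le j<N$. The ring $R[t]/(\pi)$ is a free $R$-module which reduces to $k[t]/(t^M)$, so by Nakayama's lemma the unique decomposition in Lemma 2.5 holds in $(R[t]/(\pi))[Z]_j$. Hence for each $F\in R[Z]_j$ there is a unique element
$$\Phi_F=t^{e_j}F+(\text{terms of lower degree in }t)$$
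of $(G,\pi)_j=(G,\pi)\cap R[t][Z]_j$, and it depends $R$-linearly on $F$. The $\Phi_F$ generate $(G,\pi)_j$ over $R[t]$: division by them leaves a remainder of degree less than $e_j$ in $t$, which vanishes by uniqueness. Put
$$A_F=y^{e_j}\Phi_F(x/y,Z)\in R[Z]_j.$$
Then $A_F\equiv x^{e_j}F$ modulo $y$, and $A_F$ vanishes in $R'[Z]/(G)$. So $P_j=\{A_F(z):F\in R[Z]_j\}$ is an ideal contained in $P$.

\proclaim{Lemma 2.7} The ideal $P$ is a prime of height two, and
$$P=Rh+\sum_{j=d}^{N-1}P_j+(P\cap\z^N).$$
\endproclaim

\demo{Proof} The ring $R'$ is local and finite over $R$. It has dimension at least $d-1$ and maximal ideal $(t,z_0,\dots,z_n)$, so it is regular of dimension $d-1$. Thus $V=R'/\z R'$ is a discrete valuation ring with parameter $t$, and $\operatorname{gr}_\z D=V[Z]/(G)$. By property (i), $G$ is an Eisenstein polynomial in $Z_0$ over $V[Z_1,\dots,Z_n]$, with unit leading coefficient. So $D$ is a domain of dimension $d-2$, which proves the first assertion.

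Let $S=R/\z$. For $0\le j<d$, temporarily put $e_j=M$ and $A_F=hF$. Then $e_jr_j=M(r_j-r_{j-d})$ for all $0\le j<N$. The class in $\z^j/\z^{j+1}=S[Z]_j$ of an element of $P\cap\z^j$ lies in the kernel of
$$S[Z]_j\la(V[Z]/(G))_j.$$
It is enough to show that the $A_F$ generate this kernel for each $j<N$.

Let $C'$ be the image of this map, and let $C$ be the quotient of $S[Z]_j$ by the $A_F$, so that $C$ maps onto $C'$. The module $C/yC$ has length $e_jr_j$. The target of the map is a free $V$-module of rank $r_j-r_{j-d}$, and $C'$ has finite colength in it, since $t=x/y$. Hence $y$ is regular on $C'$, and $C'/yC'$ has length $M(r_j-r_{j-d})$. Thus $C\la C'$ is an isomorphism modulo $y$. As $y$ is regular on $C'$, Nakayama's lemma shows that its kernel is zero. \qed\enddemo

Modulo $(\m,t)$ the $\Phi_F$ span $Z_0^dk[Z]_{j-d}$, whose dimension is less than $r_j$. For each $d\le j<N$ we may therefore fix $F_j^*\in R[Z]_j$, nonzero modulo $\m$, such that $\Phi_{F_j^*}\equiv0$ modulo $(\m,t)$.

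\proclaim{Lemma 2.8} Let $v$ be a discrete valuation of the fraction field of $R$ centered on $\m$, and put $\mu=\min\{v(x),v(y)\}$ and $\rho=v(\z)$. There are integers $0\le c\le c'$ such that
$$v(h)=M\mu+c',\qquad v(P_j)=e_j\mu+j\rho+c\quad(d\le j<N).$$
If $c<c'$, then $v(A_{F_j^*}(z))>v(P_j)$ for all these $j$.
\endproclaim

\demo{Proof} Choose $i$ with $v(z_i)=\rho$ and put $\zeta=z/z_i$. If $v(x)<v(y)$, then $A_F(z)/x^{e_j}z_i^j$ is congruent to $F(\zeta)$ modulo the maximal ideal of $R_v$, and we take $c=c'=0$.

Otherwise $\tau=x/y$ lies in $R_v$, and $A_F(z)=y^{e_j}z_i^j\Phi_F(\tau,\zeta)$. Since the $\Phi_F$ generate $(G,\pi)_j$ and $\zeta_i=1$, the elements $\Phi_F(\tau,\zeta)$ generate the ideal $(G(\tau,\zeta),\pi(\tau))$ of $R_v$. So we take $c'=v(\pi(\tau))$ and $c=\min\{c',v(G(\tau,\zeta))\}$.

If $c<c'$, then $v(\pi(\tau))>0$, and so $v(\tau)>0$. Write $\Phi_{F_j^*}=GH+\pi H'$. Reduction modulo $(\m,t)$ shows that $H\equiv0$ modulo $(\m,t)$. Both summands therefore have value greater than $c$ at $(\tau,\zeta)$. \qed\enddemo

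Now put $T=R/yR$ and $e_N=0$, and consider the ideals
$$\B=\sum_{j=d}^Nx^{e_j}\z^{j-1}T,\qquad \A=x^MT+\z\B=x^MT+\sum_{j=d}^Nx^{e_j}\z^jT.$$
The ideal $\A$ has finite colength, and Lemma 2.7 gives
$$PT+\z^NT=\A.\tag2$$
The next lemma is the heart of the proof. A reduction of $P$ may need $d$ generators, while a parameter ideal of $T$ has only $d-1$. We gain one generator by showing that the multiples of a single general form cut the fiber cone down to dimension at most $d-2$.

\proclaim{Lemma 2.9} There are a reduction $J_0$ of $P$ and a parameter ideal $\q=(q,f_0,\dots,f_n)$ of $T$, with $q\in\z^{d-1}T$ and $f_i\in\A$, such that
$$\A\inc\overline\q\qquad\text{and}\qquad J_0T\inc(\q\cap\A)+\z^NT.$$
\endproclaim

\demo{Proof} Let $\Lambda$ be the set of $j$ for which $(e_j,j)$ is a vertex of the convex hull of $\bigcup_{d\le j<N}((e_j,j)+\Bbb R_{\ge0}^2)$. For positive $\mu,\rho$, the minimum of $e_j\mu+j\rho$ over $d\le j<N$ is attained at either one or two elements of $\Lambda$. On the free module $U=R\oplus\bigoplus_{j\in\Lambda\cup\{N\}}R[Z]_j$, define $\phi:U\la R$ and $\psi:U\la T$ by
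$$\phi(r,(F_j))=rh+\sum_{j\in\Lambda}A_{F_j}(z),\qquad
\psi(r,(F_j))=rx^M+\sum_{j\in\Lambda\cup\{N\}}x^{e_j}F_j(z).$$
These maps agree in $T/\z^NT$. By the valuative criterion and Lemmas 2.7 and 2.8, $\phi(U)+(P\cap\z^N)$ is a reduction of $P$. Likewise $\psi(U)$ is a reduction of $\A$.

Let $\bar k$ be an algebraic closure of $k$. The fiber cones of $\phi(U)$ and $\psi(U)$ define closed subsets $X$ and $X'$ of the projective space of linear functionals $\xi=(\xi_0,(\xi_j))$ on $U\otimes\bar k$. We have $\dim X\le n+2$ and $\dim X'\le n+1$. For each $\xi$ consider the subspace
$$\Theta_\xi=\{Q\in\bar k[Z]_{d-1}:\ \xi_j(Q\,\bar k[Z]_{j-d+1})=0\text{ for all }j\in\Lambda\cup\{N\}\}.$$
It is a proper subspace except at the single point where only $\xi_0$ is nonzero.

We claim that the set of $\xi\in X$ for which $\Theta_\xi$ is a hyperplane has dimension at most $n+1$. Suppose that $\Theta_\xi$ is a hyperplane and $\xi_j\ne0$. Then $\xi_j(QH)=\beta(Q)\gamma(H)$ for nonzero functionals $\beta$ and $\gamma$ on the forms of degrees $d-1$ and $j-d+1\ge1$. Choose a monomial $Z_lQ'$ with $\beta(Z_lQ')\ne0$. The linear forms $L$ with $\beta(LQ')=0$ are those vanishing at some point $\zeta\in\Bbb P^n$. For such $L$ and any form $H'$ of degree $j-d$,
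$$\beta(Z_lQ')\gamma(LH')=\beta(LQ')\gamma(Z_lH')=0.$$
Thus $\gamma$, and with it $\xi_j$, kills all forms vanishing at $\zeta$. So $\xi_j$ is a multiple of the evaluation $\operatorname{ev}_\zeta$. The point $\zeta$ does not depend on $j$, since $\Theta_\xi=\{Q:Q(\zeta)=0\}$.

Each $\xi\in X$ determines a point of the blowup of $\phi(U)$. A discrete valuation $v$ dominating the local ring at that point satisfies, for $u\in U$,
$$\xi(u)\ne0\quad\Longleftrightarrow\quad v(\phi(u))=v(\phi(U)).\tag3$$
Hence $\xi_N=0$, and by Lemma 2.8 at most two of the $\xi_j$ with $j\in\Lambda$ are nonzero. So the set in the claim is covered by the sets
$$C_\sigma=\{\xi:\ \text{for some }\zeta,\ \xi_j\in\bar k\operatorname{ev}_\zeta\text{ if }j\in\sigma,\text{ and }\xi_j=0\text{ if }j\notin\sigma\cup\{0\}\},$$
where $\sigma\inc\Lambda$ has one or two elements. The closure of $C_\sigma$ is irreducible of dimension $n+|\sigma|$. It remains to see that $C_\sigma\nsubseteq X$ when $\sigma=\{i,j\}$ with $i\ne j$.

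Suppose that $C_\sigma\inc X$. Choose $\zeta$ with $F_j^*(\zeta)\ne0$, and consider the two points given by
$$\xi_0=1,\qquad\xi_j=\operatorname{ev}_\zeta,\qquad\xi_i=\lambda\operatorname{ev}_\zeta\qquad(\lambda=0,1).$$
For a valuation attached to either point, (3) and the last assertion of Lemma 2.8 give $c=c'$. The equality $v(h)=v(P_j)$ then reads $M\mu=e_j\mu+j\rho$, so the two valuations have the same ratio $\rho/\mu$. By Lemma 2.8 this ratio decides whether $v(P_i)=v(P_j)$. But by (3) that equality holds for $\lambda=1$ and fails for $\lambda=0$. This contradiction proves the claim.

Stratify $X\cup X'$ according to whether $\Theta_\xi$ has codimension $0$, $1$, or at least $2$. The strata have dimensions at most $0$, $n+1$ and $n+2$. Hence the set of pairs $(\xi,Q)$ with $\xi\in X\cup X'$ and $Q\in\Theta_\xi$ has dimension at most $r_{d-1}+n$. Since $k$ is infinite, there is $Q\in R[Z]_{d-1}$ whose residue lies in $\Theta_\xi$ only for $\xi$ in a closed subset of $X\cup X'$ of dimension at most $n$. Choose $u_0,\dots,u_n\in U$ with no common zero on this subset, and put
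$$U_0=\sum_{i=0}^nRu_i+\bigoplus_{j\in\Lambda\cup\{N\}}Q\,R[Z]_{j-d+1}.$$
Then $U_0$ has no common zero on $X\cup X'$, so $\phi(U_0)$ and $\psi(U_0)$ are reductions of $\phi(U)$ and $\psi(U)$.

Take $J_0=\phi(U_0)+(P\cap\z^N)$, $q=Q(z)$ and $f_i=\psi(u_i)$. We have $\psi(U_0)\inc\q\cap\A$, which gives both containments. Finally, $\q$ has finite colength and $n+2=\dim T$ generators, so it is a parameter ideal. \qed\enddemo

One more lemma allows us to raise the height.

\proclaim{Lemma 2.10} For every $K\ge1$ and every $g$ with $2\le g\le d-1$, there is a prime $I$ of height $g$ with $P\inc I\inc P+\m^K$.
\endproclaim

\demo{Proof} It suffices to treat $g=d-1$, since a saturated chain of primes starting at $P$ then supplies the other heights. By the Artin-Rees lemma there is $L$ such that the contraction of $\m_D^L$ to $R$ lies in $P+\m^K$. So we need only a finite map from $D$ to a discrete valuation ring with kernel in $\m_D^L$.

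Call $t^az^\beta$ a standard monomial if $\beta_0<d$. The initial form of $G(t,z)$ at the maximal ideal of $R'$ is $Z_0^d$, so the standard monomials of degree $i$ form a basis of $\m_D^i/\m_D^{i+1}$. Take positive integers $m_0,\dots,m_n$ with $2m_n\le m_i\le3m_n$ for $i<n$. The ring
$$R'[u]/(z_0-u^{m_0},\dots,z_n-u^{m_n})$$
is finite over $R'$ and is regular local of dimension two, with parameters $t,u$. In it, property (i) gives
$$G(t,u^{m_0-m_n},\dots,u^{m_{n-1}-m_n},1)=u^{d(m_0-m_n)}+t\cdot(\text{unit}).$$
The quotient $W$ by this element is a discrete valuation ring with parameter $u$, and is a finite $D$-algebra. In $W$ the orders of $t,z_0,\dots,z_n$ lie between $m_n$ and $2dm_n$, and $t^az^\beta$ has order
$$ad(m_0-m_n)+\sum\beta_im_i.$$
Distinct standard monomials give distinct linear forms in the $m_i$. We may therefore choose the $m_i$ so that the standard monomials of degree less than $2dL$ have distinct orders.

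Let $f\in D\setminus\m_D^L$. Modulo $\m_D^{2dL}$, it is a sum of distinct standard monomials of degree less than $2dL$ with unit coefficients. One of them has degree less than $L$, hence order less than $2dLm_n$, whereas all elements of $\m_D^{2dL}$ have order at least $2dLm_n$. There is thus a unique term of least order, and $f\ne0$ in $W$. \qed\enddemo

\proclaim{Theorem 2.11 (Sharpness)} Let $(R,\m)$ be a regular local ring of dimension $d\ge4$ with infinite residue field, and let $2\le g\le d-1$. There are a prime $I$ of height $g$ and analytic spread $d$, and a minimal reduction $J$ of $I$, such that
$$I^{d-2+w}\nsubseteq J^{w+1}\qquad\text{for all }w\ge0.$$
\endproclaim

\demo{Proof} Keep the notation above, and take $J_0$ and $\q$ from Lemma 2.9. The constants in Construction 2.6 were chosen so that
$$x^\alpha\z^NT\inc\A^{d-1}\qquad\text{and}\qquad x^{M-1}\z^2\B\inc x^\alpha\A^2.\tag4$$
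The first containment holds because $x^\alpha\z^N\inc(x^{e_s}\z^s)^{d-1}$. For the second, we must consider $x^{M-1+e_j}\z^{j+1}$ for $d\le j\le N$. Note that $2\alpha\ge\alpha+1$. If $j$ satisfies (b), this ideal lies in $x^\alpha(x^{e_d}\z^d)(x^{e_{j+1-d}}\z^{j+1-d})$. Otherwise $j<N$ and (a) holds, and it lies in $x^\alpha(x^M)(x^{e_{j+1}}\z^{j+1})$.

Express $q,f_0,\dots,f_n$ in terms of $x,z_0,\dots,z_n$. For $q$ we can take the coefficient of $x$ to be $0$ and the others in $\z^{n+1}T$. For $f_i$ we can take the coefficient of $x$ in $x^{M-1}T$ and the others in $\B$. The determinant $\Delta$ of the resulting matrix generates the socle of $T/\q$ \cite{BH, 2.3.10}, so $\Delta\notin\q$. By (4),
$$\Delta\in x^{M-1}\z^{n+1}\B^n=(x^{M-1}\z^2\B)(\z\B)^{n-1}\inc x^\alpha\A^{d-2}.$$
As $\q$ is generated by a regular sequence, $\Delta f_0^w\notin\q^{w+1}$. Therefore
$$x^\alpha\A^{d-2+w}\nsubseteq\q^{w+1}\qquad(w\ge0).\tag5$$

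Choose $K\ge MN$ with $\m^KT\inc\A^{d-1}$, and take a prime $I$ of height $g$ as in Lemma 2.10. Then $I=P+(I\cap\m^K)$, so $J_0+(I\cap\m^K)$ is a reduction of $I$. Let $J$ be a minimal reduction of $I$ contained in it. Put $\frak e=\z^NT+\A^{d-1}$. By (2) and Lemma 2.9,
$$IT+\frak e=\A,\qquad JT\inc(\q\cap\A)+\frak e.$$
If $I^{d-2+w}\inc J^{w+1}$, it follows that
$$\A^{d-2+w}\inc\q^{w+1}+\frak e\A^w.$$
Now $\A\inc\overline\q$, and $\q$ has $d-1$ generators. So (4) and the Brian\c con-Skoda theorem in $T$ give
$$x^\alpha\frak e\A^w\inc\A^{d-1+w}\inc\q^{w+1}.$$
The last two displays contradict (5). This proves the noncontainment.

It remains to compute the analytic spread. Choose $j$ with $d\le j<N$ maximizing $(M-e_j)/j$. Then $j>d$, because
$$\frac{M-e_{d+1}}{M-e_d}=\frac{(n+1)(d+1)}{d+1+n}>\frac{d+1}d.$$
Let $v$ be the monomial valuation with $v(x)=v(y)=j$ and $v(z_i)=M-e_j$ for all $i$. Its graded ring is a polynomial ring $k[x,y,Z]$. By the choice of $j$, we have $v(P_i)\ge Mj$ for $d\le i<N$, and
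$$v(\z^N)\ge Nj(M-e_s)/s\ge(d-1)(1-\theta_s)Mj\ge Mj.$$
Also $v(\m^K)\ge Mj=v(h)$, so $v(I)=Mj$. Taking initial forms maps the fiber cone of $I$ onto a subalgebra of $k[x,y,Z]$ which contains $x^M$ and the forms $y^{e_j}\Phi_F(x/y,Z)$ for $F\in R[Z]_j$, the coefficients of $\Phi_F$ being reduced modulo $\m$.

The latter forms have bidegree $(e_j,j)$ and define a rational map on $\Bbb P^1\times\Bbb P^n$. On $y=0$ it is the Veronese embedding, whose image lies in no hyperplane. On $x=0$ the forms span $Z_0^dk[Z]_{j-d}$, so the image of this fiber has dimension $n$ and lies in a hyperplane. The closure of the whole image is irreducible and contains both, so it has dimension $n+1$. The bidegrees $(M,0)$ and $(e_j,j)$ are linearly independent, and hence the subalgebra has transcendence degree $n+3=d$. \qed\enddemo

We can now answer Huneke's question in every height and dimension.

\proclaim{Corollary 2.12} Let $R$ be a regular local ring of dimension $d$ with infinite residue field, and let $1\le g\le d$. The least $e$ such that $\overline{P^e}\inc J$ for all primes $P$ of height $g$ and all minimal reductions $J$ of $P$ is
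$$e=\cases 1&\text{if }g=1\text{ or }g=d,\\ d-1&\text{if }2\le g\le d-1.\endcases$$
The same holds with $P^e$ in place of $\overline{P^e}$. In particular, $\overline{P^g}\inc J$ holds for all such $P$ and $J$ if and only if $g=1$ or $g\ge d-1$.
\endproclaim

\demo{Proof} A prime of height $1$ or $d$ is generated by a regular sequence, so it is its only reduction. Theorems 2.3 and 2.11 cover the other cases, except that for $d=3$ we still need a height two prime with a proper reduction.

Let $\m=(x,y,z)$, and let $P$ be the kernel of the finite map from $R$ to the discrete valuation ring
$$W=R[t]/(x-t^6,\ y-t^7,\ z-t^8-t^{11}).$$
The six quadratic monomials in $1,t,t^2+t^5$ are linearly independent in $W/\m W=k[t]/(t^6)$. So $P$ contains no element of order two, and hence $P\inc\m^3$. As $W$ is birational over $R/P$, the length of $R/(P,x)$ equals that of $W/xW$, which is $6$. Thus the image of $P$ in $R/xR$ is $(y,z)^3$, and $P$ needs at least four generators. A minimal reduction has at most three. \qed\enddemo

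Our last corollary shows that the exponent $\ell-1$ in \cite{AHo, 4.2} cannot be lowered, however large $\ell-g$ is.

\proclaim{Corollary 2.13} Let $k$ be an infinite field, and suppose that $2\le g\le\ell-2$ and $\ell\le d$. In $R=k[X_1,\dots,X_d]_{(X_1,\dots,X_d)}$ there are a prime $P$ of height $g$ and analytic spread $\ell$, with $\operatorname{depth}R/P\ge d-\ell+1$, and a minimal reduction $J$ of $P$, such that $P^{\ell-2}\nsubseteq J$.
\endproclaim

\demo{Proof} Apply Theorem 2.11 to the local ring in the first $\ell$ variables, and extend the prime and its reduction to $R$. Primality, height and analytic spread are unchanged. The quotient had positive depth, and its depth increases by $d-\ell$. The noncontainment persists by faithful flatness. \qed\enddemo

\bigskip
\centerline{\bf Bibliography}
\bigskip
\refstyle{A}
\Refs\nofrills{}
\widestnumber\key{AHo}

\ref\key A \by S. Abhyankar
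\paper On the valuations centered in a local domain
\jour Amer. J. Math. \vol 78 \yr 1956 \pages 321--348 \endref

\ref\key AH \by I. M. Aberbach and C. Huneke
\paper F-rational rings and the integral closures of ideals
\jour Michigan Math. J. \vol 49 \yr 2001 \pages 3--11 \endref

\ref\key AHo \by I. M. Aberbach and A. Hosry
\paper A less restrictive Brian\c con-Skoda theorem with coefficients
\paperinfo arXiv:1010.1062 \endref

\ref\key BH \by W. Bruns and J. Herzog
\book Cohen-Macaulay Rings
\publ Cambridge University Press \yr 1993 \endref

\ref\key BS \by J. Brian\c con and H. Skoda
\paper Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\Bbb C^n$
\jour C. R. Acad. Sci. Paris S\'er. A \vol 278 \yr 1974 \pages 949--951 \endref

\ref\key BSc \by W. Bruns and R. Schw\"anzl
\paper The number of equations defining a determinantal variety
\jour Bull. London Math. Soc. \vol 22 \yr 1990 \pages 439--445 \endref

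\ref\key Hu \by C. Huneke
\paper A cancellation theorem for ideals
\paperinfo arXiv:math/0209198
\jour J. Pure Appl. Algebra \vol 152 \yr 2000 \pages 123--132 \endref

\ref\key L \by J. Lipman
\paper Adjoints of ideals in regular local rings
\jour Math. Res. Letters \vol 1 \yr 1994 \pages 739--755 \endref

\ref\key LS \by J. Lipman and A. Sathaye
\paper Jacobian ideals and a theorem of Brian\c con-Skoda
\jour Michigan Math. J. \vol 28 \yr 1981 \pages 199--222 \endref

\endRefs
\enddocument
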